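\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Supp}{Supp}

\title{On Segre's bound for fat linear subspaces and fat curves in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Segre's bound, regularity index, fat points, symbolic powers, Fitting ideals}
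\subjclass[2020]{Primary: 13D40. Secondary: 13D02, 14N20, 14H50}

\begin{document}

\begin{abstract}
The generalised Segre's bound for fat points was proved for $n+3$ points of $\PP^n$ by Ballico, Dumitrescu and Postinghel, and for any number of points by Nagel and Trok. We extend it to arbitrary unions of fat linear subspaces, and to arbitrary unions of fat curves and fat points, with an additive error of at most twice the dimension of the scheme. We also prove that the bound holds without error for all products of curvilinear ideals. For products of arbitrary zero-dimensional ideals we show that it can fail, but by at most $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_s$ be distinct proper irreducible subvarieties of $\PP^n=\PP^n_K$, where $K$ is algebraically closed of any characteristic. For positive integers $m_1,\dots,m_s$, we write $Z:=\sum_i m_iX_i$ for the scheme defined by the intersection of symbolic powers $\Ii_Z:=\bigcap_i\Ii_{X_i}^{(m_i)}$.

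For any closed subscheme $Z\subset\PP^n$, let $\reg(Z)$ be the least $d\ge0$ such that $\Ii_Z$ is $(d+1)$-regular, that is, $H^i(\Ii_Z(d+1-i))=0$ for all $i\ge1$. When $Z$ is finite, this is its \emph{regularity index}.

\subsection{Segre's bound for fat points}

Suppose that the $X_i$ are points. For a linear subspace $L$ of dimension $r\ge1$, let $w_L(Z)$ be the sum of the multiplicities of the points on $L$, and set
\begin{equation}\label{seg}
T(Z,L):=\left\lfloor\frac{w_L(Z)+r-2}{r}\right\rfloor,\qquad \Seg(Z):=\max_L T(Z,L).
\end{equation}
Thus $T(Z,L)\le d$ if and only if $w_L(Z)\le dr+1$.

The inequality $\reg(Z)\le\Seg(Z)$ goes back to Segre \cite{s}, who treated general points of the plane in 1961. Catalisano, Trung and Valla \cite{ctv} obtained it for points in linearly general position in $\PP^n$, with equality on a rational normal curve. For arbitrary points it was conjectured by Trung and by Fatabbi and Lorenzini; the case $n=3$ is in \cite{t,fl}. Ballico, Dumitrescu and Postinghel \cite[Theorem 2.1]{bdp} proved it for $n+3$ points spanning $\PP^n$. Nagel and Trok \cite{nt} then settled the whole conjecture by means of matroid partitions.

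\subsection{Segre's bound in positive dimension}

For a reduced union of $s$ linear subspaces, Derksen and Sidman \cite{ds} showed that $\reg(Z)\le s-1$. Better bounds for reduced unions of generic subspaces are given in \cite{ct,hht,ot}. Conca and Herzog \cite{ch} proved that a product of $N$ ideals of linear forms is $N$-regular; see \cite{si} for other products. For a non-degenerate integral curve $C$, Gruson, Lazarsfeld and Peskine \cite{glp} proved that $\reg(C)\le\deg C-n+1$.

We show that Segre's bound itself extends to these schemes, in arbitrary position and with arbitrary multiplicities. If $X$ is a linear subspace, put
$$w_L(X):=\dim(X\cap L)+1,$$
where $\dim\emptyset=-1$. If $X$ is an integral curve with normalisation $\nu$, put
$$w_L(X):=\begin{cases}\deg\nu^{-1}(L)&\text{if }X\not\subseteq L,\\ 2\deg X&\text{if }X\subseteq L.\end{cases}$$
The two definitions agree for lines. Set $w_L(Z):=\sum_im_iw_L(X_i)$ and define $\Seg(Z)$ by \eqref{seg}.

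\begin{theorem}\label{main}
Let $Z=\sum_im_iX_i\subset\PP^n$ and $k:=\dim Z$. Assume either that all the $X_i$ are linear subspaces, or that $k\le1$. Then
$$\reg(Z)\le\max_L\left\lfloor\frac{w_L(Z)+k(r+1)+r-2}{r}\right\rfloor\le\Seg(Z)+2k,$$
where $L$ runs over the linear subspaces of dimension $r\ge1$.
\end{theorem}

The case $k=0$ is the theorem of Nagel and Trok, which we do not use. The error $2k$ is independent of $n$, of $s$, of the degrees and of the multiplicities. For every $k$ there are schemes with $\reg(Z)\ge\Seg(Z)$. We have not been able to decide whether the error can be removed when $k>0$.

\subsection{Segre's bound for products of ideals}

The ideal sheaf of a fat point scheme is a product of maximal ideals, and this suggests a second extension. Recall that a finite scheme is \emph{curvilinear} if its tangent spaces have dimension at most one.

\begin{theorem}\label{products}
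Let $Y_1,\dots,Y_s\subset\PP^n$ be finite schemes, whose supports may overlap. Let $Z$ be defined by $\prod_i\Ii_{Y_i}^{m_i}$, and use the weights $w_L(Z):=\sum_im_i\deg(Y_i\cap L)$ in \eqref{seg}.
\begin{enumerate}
\item If all the $Y_i$ are curvilinear, then $\reg(Z)\le\Seg(Z)$.
\item In general, $\reg(Z)\le\max_L\{T(Z,L)+n-\dim L\}\le\Seg(Z)+n-1$.
\item There is an example in $\PP^4$ with $\reg(Z)>\Seg(Z)$.
\end{enumerate}
\end{theorem}

From \cite{glp} we borrow the idea of bounding regularity through the Eagon--Northcott complex of a linear presentation, allowing the complex to be inexact along a curve. Here we keep only $d+1$ general generators of the module being presented. The inequalities $w_L(Z)\le dr+1$ then appear as the dimension count which controls the degeneracy locus.

Section \ref{linear} treats fat linear subspaces. Section \ref{curves} treats fat curves and products. Section \ref{examples} contains the examples and a conjecture.

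Throughout, $V:=H^0(\Oo_{\PP^n}(1))$. For a linear subspace $L$, we denote by $\hat L\subseteq V^*$ its cone and by $W_L\subseteq V$ the space of its linear equations. For a point $q$, the symbol $\hat q$ denotes a vector representing it.

\section{Generalised Segre's bound for fat linear subspaces}\label{linear}

This section is devoted to the linear case of Theorem \ref{main}, in the following form.

\begin{theorem}\label{thm linear}
Let $Z=\sum_im_iX_i$, where the $X_i\subsetneq\PP^n$ are linear subspaces of dimension at most $k$. Let $d\ge0$ and assume that
\begin{equation}\label{H}
w_L(Z)+k(r+1)\le dr+1
\end{equation}
for every linear subspace $L$ of dimension $r\ge1$. Then both $\prod_i\Ii_{X_i}^{m_i}$ and $\Ii_Z$ are $(d+1)$-regular.
\end{theorem}

The proof rests on three lemmas. The first is the standard argument from \cite{glp}.

\begin{lemma}\label{EN}
Let $\Ee$ be a vector bundle of rank $\rho$ on a projective variety. Let $R$ be a finite-dimensional vector space and $\varphi:R\otimes\Oo\to\Ee$ a map which is surjective outside a closed set of dimension at most one. Let $\Jj\subseteq\det\Ee$ be the image of $\bigwedge^\rho\varphi$.
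\begin{enumerate}
\item Let $\mathcal L$ be a line bundle and $i\ge1$. If $H^{i+j}((\Sym^j\Ee)^\vee\otimes\mathcal L)=0$ for all $j\ge0$, then $H^i(\Jj\otimes\mathcal L)=0$.
\item If $\varphi$ is surjective and $H^j((\Sym^j\Ee)^\vee)=0$ for all $j\ge1$, then $\bigwedge^\rho R\to H^0(\det\Ee)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The Eagon--Northcott complex $\cdots\to E_1\to E_0\to\Jj\to0$ has terms $E_j=\bigwedge^{\rho+j}R\otimes(\Sym^j\Ee)^\vee$ and is exact wherever $\varphi$ is surjective \cite[A2.6]{e}. Its homology sheaves therefore have no cohomology in degrees $\ge2$, and they vanish in case (2). Both statements follow by breaking the complex into short exact sequences.
\end{proof}

List the subspaces as $\Lambda_1,\dots,\Lambda_N$, repeating each $X_i$ exactly $m_i$ times. Put $W_0:=V$, $W_a:=W_{\Lambda_a}$ and $\Ii:=\prod_a\Ii_{\Lambda_a}$. Let
$$Y\subseteq\PP^n\times\PP(W_1^*)\times\cdots\times\PP(W_N^*)$$
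be the closure of the graph of the projections from the $\Lambda_a$. A point of $Y$ is a tuple $y=(q,P_1,\dots,P_N)$, where $P_a$ is a linear subspace of dimension $\dim\Lambda_a+1$ containing $\Lambda_a$ and $q$. The map $\pi:Y\to\PP^n$ is an isomorphism over $Y^\circ:=\PP^n\setminus\bigcup_a\Lambda_a$.

Let $H=H_0,H_1,\dots,H_N$ be the hyperplane classes of the factors. The inclusion $W_a\subseteq V$ induces a map $\varepsilon_a:\Oo_Y(H_a)\to\Oo_Y(H)$, which vanishes exactly over $\Lambda_a$. For $c\in\mathbb Z^{N+1}$, write $\Oo_Y(c):=\Oo_Y(\sum_a c_aH_a)$ and $c^-:=\sum_a\max\{-c_a,0\}$.

We use the following theorem of Brion \cite[Theorem 1]{b}. An integral subvariety of a product of projective spaces, all of whose multidegrees are $0$ or $1$, is Cohen--Macaulay. Moreover, for $c\ge0$, the restriction of $\Oo(c)$ to it has no higher cohomology, and all sections of this restriction extend to the ambient product. The theorem applies to $Y$ (compare \cite{li}). Indeed, $n$ general hyperplanes from the factors meet $Y$ only inside $Y^\circ$, where they are given by linear equations on $\PP^n$.

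\begin{lemma}\label{cohomology}
With this notation:
\begin{enumerate}
\item $H^i(\Oo_Y(c))=0$ whenever $i\ge\max\{1,c^-\}$;
\item $H^i(\PP^n,\Ii(t))\cong H^i(\Oo_Y(t-N,1,\dots,1))$ for all $i$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $c^-$, for all $n$ and all nonzero subspaces $W_1,\dots,W_N\subseteq V$. The case $c^-=0$ is Brion's theorem. Suppose $c_a<0$, and let $c'$ be obtained by adding $1$ to $c_a$. If $\dim W_a=1$, then $\Oo_Y(c)\cong\Oo_Y(c')$ and we are done.

Otherwise, let $Y'\in|H_a|$ be the divisor of a general $\ell\in W_a$. It is Cohen--Macaulay and all its components meet $Y^\circ$. Hence it is the graph closure attached to the hyperplane $\{\ell=0\}$ and the restrictions of the $W_b$. Consider
$$0\to\Oo_Y(c)\to\Oo_Y(c')\to\Oo_{Y'}(c')\to0.$$
By induction $H^i(\Oo_Y(c'))=0$, and also $H^{i-1}(\Oo_{Y'}(c'))=0$ if $i\ge2$. If $i=1$, then $c'\ge0$ and the restriction map on $H^0$ is surjective by Brion's theorem. This proves (1).

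For $t\ge0$ the bundle $\Oo_Y(t,1,\dots,1)$ has no higher cohomology, and its space of sections is $V^tW_1\cdots W_N$. Taking $t\gg0$, we see that $\Oo_Y(0,1,\dots,1)$ has direct image $\Ii(N)$ and no higher direct images under $\pi$. This gives (2).
\end{proof}

For $q\in\PP^n$ set $A(q):=\{a:q\in\Lambda_a\}$. Applying \eqref{H} to a line through $q$ gives $\sharp A(q)\le d+1$. Choose general vectors $u_1,\dots,u_N\in K^{d+1}$. Then the $u_a$ with $a\in A(q)$ are linearly independent for every $q$. So the map
$$\Bb:=\Oo_Y(H)^{d+1}\oplus\bigoplus_{a=1}^N\Oo_Y(H_a)\longrightarrow\Oo_Y(H)^N,\qquad (x,(x'_a))\mapsto(u_a\cdot x-\varepsilon_ax'_a)_a,$$
is surjective. Its kernel $\Ee$ is a vector bundle of rank $d+1$, with
$$\det\Ee=\Oo_Y(d+1-N,1,\dots,1).$$
Every element $v$ of
$$R:=\{v\in V^{d+1}:u_a\cdot v\in W_a\text{ for }a=1,\dots,N\}$$
defines a section $(v,(u_a\cdot v))$ of $\Ee$.

\begin{lemma}\label{generation}
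Assume \eqref{H}. Then $R$ generates $\Ee$ outside a finite subset of $Y$.
\end{lemma}

\begin{proof}
Suppose that $R$ does not generate $\Ee$ at $y=(q,(P_a))$. Then some linear form on the fibre of $\Bb$ kills $R$ but not the fibre of $\Ee$. Such a form is given by a tensor $\xi\otimes\hat q$, with $\xi\in K^{d+1}$, and by classes in $\hat P_a/\hat\Lambda_a$. The annihilator of $R$ in $K^{d+1}\otimes V^*$ is $\sum_au_a\otimes\hat\Lambda_a$. So these classes have representatives $z_a\in\hat P_a$ with
$$\xi\otimes\hat q+\sum_au_a\otimes z_a=0.$$
If all the $z_a$ were multiples of $\hat q$, the form would factor through $\Oo_Y(H)^N$ and would kill the fibre of $\Ee$. Thus the classes $\bar z_a\in\hat P_a/K\hat q$ are not all zero, and
\begin{equation}\label{relation}
\sum_au_a\otimes\bar z_a=0.
\end{equation}

Let $L$ be the span of $q$ and the $z_a$, and let $r\ge1$ be its dimension. For $a\notin A(q)$ we replace $z_a$ by the unique representative of $\bar z_a$ in $\hat\Lambda_a\cap\hat L$. For fixed $(q,(\bar z_a))$, equation \eqref{relation} imposes $(d+1)r$ independent linear conditions on $u=(u_a)$. We now count the parameters on which $(q,(\bar z_a))$ depends.

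\medskip
\quad Case (1): $q\in Y^\circ$.

Let $L'$ be the span of the $z_a$ and $r':=\dim L'$. It is spanned by $r'+1$ points of $\bigcup_a\Lambda_a$, so it depends on at most $k(r'+1)$ parameters. Given $L'$, the tuple $(z_a)$ depends on at most $w_{L'}(Z)$ parameters. If $r'\ge1$, then by \eqref{H} the tuple depends altogether, up to a common scalar, on at most $dr'$ parameters.

Suppose $q\notin L'$. Then $\sum_au_a\otimes z_a=0$. For $r'=0$ this contradicts the independence of the $u_a$ with $\Lambda_a\supseteq L'$. For $r'\ge1$ it imposes $(d+1)(r'+1)>dr'$ conditions, so it does not occur for general $u$.

Hence $q\in L'=L$, and $q$ adds $r$ parameters. There are at most $(d+1)r$ parameters and exactly $(d+1)r$ conditions. So only finitely many $q$ occur for general $u$, and each determines $y$.

\medskip
\quad Case (2): $q\notin Y^\circ$.

We show that this case does not occur. As the $u_a$ with $a\in A(q)$ are independent, \eqref{relation} shows that $L$ is spanned by $q$ and the $z_a$ with $a\notin A(q)$. Hence, once $q$ is fixed, $L$ depends on at most $kr$ parameters. Put
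$$A':=\{a\in A(q):z_a\notin\hat\Lambda_a\}.$$
For $a\notin A'$, the class $\bar z_a$ depends on at most $w_L(\Lambda_a)$ parameters once $q$ and $L$ are fixed.

\medskip
\quad Case (2.1): $A'=\emptyset$.

The point $q$ depends on at most $k$ parameters. Up to a scalar we get at most $k+kr+w_L(Z)-1\le dr$ parameters, fewer than the number of conditions.

\medskip
\quad Case (2.2): $A'\ne\emptyset$.

Set $\Phi:=\bigcap_{a\in A'}\Lambda_a$ and $t:=\dim\Phi$, so that $q\in\Phi$. Choose an arc $\sum_iq_i\tau^i\in V^*[[\tau]]$ whose generic point lies in $Y^\circ$ and whose limit in $Y$ is $y$. If $i(a)$ is the least $i$ with $q_i\notin\hat\Lambda_a$, then $\hat P_a=\hat\Lambda_a+Kq_{i(a)}$.

Pick $b\in A'$ with $i(b)$ maximal. The truncated arc $\sum_{i\le i(b)}q_i\tau^i$ lies in $\hat P_b$ and gives the same $P_a$ for all $a\in A'$. So $(P_a)_{a\in A'}$ belongs to the closure of the image of the rational map
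$$P_b\dashrightarrow\prod_{a\in A'}\PP(W_a^*).$$
This map factors through the projection from $\Phi$. Its image thus has dimension at most $\dim P_b-t-1\le k-t$.

There are finitely many choices of $A'$ and $b$. For each of them we choose, in this order:
\begin{itemize}
\item the point $q$, with $t$ parameters;
\item the subspace $L$, with at most $kr$ parameters;
\item the class $\bar z_b\in\hat L/K\hat q$, with $r$ parameters, which determines $P_b$;
\item the remaining $P_a$ with $a\in A'$, with at most $k-t$ parameters;
\item each $\bar z_a$ with $a\ne b$, with at most $w_L(\Lambda_a)$ parameters.
\end{itemize}
For $a\in A'$, the last estimate holds because $\bar z_a\in(\hat P_a\cap\hat L)/K\hat q$. Since $w_L(\Lambda_b)\ge1$, the total is at most
$$k(r+1)+r+w_L(Z)-1\le(d+1)r.$$
Removing the common scalar leaves fewer parameters than conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm linear}]
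We treat the product first, and then remove its superfluous components.

\medskip
\quad Step (1): the product $\Ii$.

Put $Q_j:=(\Sym^j\Ee)^\vee$. We claim that
\begin{equation}\label{sym}
H^i(Q_j(-tH))=0\qquad\text{for }t\ge0\text{ and }i\ge\max\{1,j+t\}.
\end{equation}
The sequence $0\to\Ee\to\Bb\to\Oo_Y(H)^N\to0$ gives a surjection $(\Sym^j\Bb)^\vee\to Q_j$. Its kernel is filtered by direct sums of the bundles $Q_{j-l}(-lH)$, for $1\le l\le j$. Moreover, $(\Sym^j\Bb)^\vee$ is a direct sum of bundles $\Oo_Y(c)$ with $c\le0$ and $c^-=j$. So \eqref{sym} follows from Lemma \ref{cohomology}(1) by induction on $j$.

By Lemma \ref{generation}, the image $\Jj$ of $\bigwedge^{d+1}R\otimes\Oo_Y$ in $\det\Ee$ has finite colength. By \eqref{sym} and Lemma \ref{EN}, we have $H^i(\Jj(-iH))=0$ for $i\ge1$. Hence $H^i((\det\Ee)(-iH))=0$. By Lemma \ref{cohomology}(2), this says that $\Ii$ is $(d+1)$-regular.

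\medskip
\quad Step (2): the intersection $\Ii_Z$.

Call \emph{flat} any nonempty intersection of one or more of the $\Lambda_a$. For a flat $\Phi$ put $S_\Phi:=\Sym W_\Phi$ and
$$A_\Phi:=\{a:\Lambda_a\supseteq\Phi\},\quad m_\Phi:=\sharp A_\Phi,\quad \mathcal P_\Phi:=\prod_{a\notin A_\Phi}\Ii_{\Lambda_a},\quad \Omega_\Phi:=\PP^n\setminus\bigcup_{a\notin A_\Phi}\Lambda_a.$$
The nonempty sets $\Phi\cap\Omega_\Phi$ partition the support of $Z$. An affine chart meeting $\Phi$ projects linearly onto $\operatorname{Spec}S_\Phi$, and the fibre over the origin is its intersection with $\Phi$. In particular, inclusions between homogeneous ideals of $S_\Phi$ can be tested in the local ring of $\PP^n$ at any point of $\Phi$.

Say that an ideal sheaf $\mathcal A$ with $\Ii\subseteq\mathcal A\subseteq\Ii_Z$ is \emph{admissible} if, for every flat $\Phi$, there is a homogeneous ideal $\mathfrak a_\Phi\subset S_\Phi$ such that
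\begin{enumerate}
\item[(i)] $\mathfrak a_\Phi$ generates $\mathcal A$ on $\Omega_\Phi$;
\item[(ii)] $\mathfrak a_\Phi\mathcal P_\Phi\subseteq\mathcal A$;
\item[(iii)] $\mathfrak a_\Phi$ is $m_\Phi$-regular.
\end{enumerate}
A product of $m$ nonzero ideals generated by linear forms is $m$-regular \cite[Theorem 3.1]{ch}. Hence $\Ii$ is admissible. The sheaf $\Ii_Z$ satisfies (i) and (ii) with the ideals $\mathfrak b_\Phi:=\bigcap_{X_i\supseteq\Phi}(W_{X_i})^{m_i}$. By Step (1) and the ascending chain condition, it suffices to prove the following: an admissible $\mathcal A\ne\Ii_Z$ is strictly contained in an admissible $\mathcal A'$ such that $\mathcal A'/\mathcal A$ is $(d+1)$-regular.

Consider an associated point of $\Ii_Z/\mathcal A$, lying in $\Phi\cap\Omega_\Phi$. Near that point the sheaf is pulled back from the module $\mathfrak b_\Phi/\mathfrak a_\Phi$ by a linear projection. So the point is the generic point of $\Phi$, and the module has nonzero socle. Choose $\Phi$ minimal among these associated flats, and a form $f\in\mathfrak b_\Phi\setminus\mathfrak a_\Phi$ with $W_\Phi f\subseteq\mathfrak a_\Phi$. By (iii), $e:=\deg f<m_\Phi$. Set
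$$\mathcal A':=\mathcal A+f\mathcal P_\Phi\subseteq\Ii_Z.$$
By (ii), $\mathcal A'/\mathcal A$ is a quotient of $\mathcal P_\Phi\otimes\Oo_\Phi(-e)$. It is nonzero at the generic point of $\Phi$, and it is torsion-free on $\Phi$ by minimality. Therefore multiplication by $f$ induces an isomorphism
\begin{equation}\label{quotient}
(\mathcal P_\Phi\cdot\Oo_\Phi)(-e)\cong\mathcal A'/\mathcal A.
\end{equation}

If $\Phi$ is a point, this sheaf is trivially $(d+1)$-regular. Otherwise, \eqref{H} applied to a line in $\Phi$ gives $d\ge m_\Phi$. The subspaces $\Lambda_a\cap\Phi$ with $a\notin A_\Phi$ have total weight $w_L(Z)-m_\Phi(r+1)$ on each $L\subseteq\Phi$. So they satisfy \eqref{H} in $\Phi$, with $d-m_\Phi$ in place of $d$. By Step (1), $\mathcal P_\Phi\cdot\Oo_\Phi$ is $(d-m_\Phi+1)$-regular. Hence $\mathcal A'/\mathcal A$ is $(d+1)$-regular.

It remains to check that $\mathcal A'$ is admissible. If a flat $\Psi$ is not contained in $\Phi$, then $\Omega_\Psi\cap\Phi=\emptyset$ and we keep $\mathfrak a_\Psi$. If $\Psi\subseteq\Phi$, put
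$$\mathfrak c:=\prod_{a\in A_\Psi\setminus A_\Phi}(W_a)\subseteq S_\Psi,\qquad\mathfrak a'_\Psi:=\mathfrak a_\Psi+f\mathfrak c.$$
Conditions (i) and (ii) hold because $\mathfrak c\mathcal P_\Psi=\mathcal P_\Phi$. Reading \eqref{quotient} at a point of $\Psi\cap\Omega_\Psi$ gives $\mathfrak c\cap(\mathfrak a_\Psi:f)=\mathfrak c\cap(W_\Phi)$. So $\mathfrak a'_\Psi/\mathfrak a_\Psi$ is the image of $\mathfrak c$ in the polynomial ring $S_\Psi/(W_\Phi)$, with degrees raised by $e$. By \cite[Theorem 3.1]{ch} it is $(m_\Psi-m_\Phi+e)$-regular, and (iii) follows.
\end{proof}

\section{Generalised Segre's bound for fat curves and for products}\label{curves}

We derive the remaining upper bounds from one statement about Fitting ideals. We write $\Fitt$ for the zeroth Fitting ideal \cite[20.2]{e}. It is multiplicative on direct sums, it is contained in the annihilator, and it can only grow on passing to a quotient.

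Let $\Gg$ be a sheaf of finite length on $\PP^n$. Let $C_1,\dots,C_s\subsetneq\PP^n$, with $s\ge0$, be distinct integral curves, with normalisations $\nu_i$ and multiplicities $m_i\ge1$. Put
$$\Ii:=\Fitt(\Gg)\prod_i\Ii_{C_i}^{m_i},\qquad w_L:=\operatorname{length}(\Gg\otimes\Oo_L)+\sum_im_iw_L(C_i).$$
Call $L$ \emph{secant} if no linear subspace $L'\subsetneq L$ satisfies both $\Ii_{L'}\Gg=\Ii_L\Gg$ and $\nu_i^{-1}(L')=\nu_i^{-1}(L)$ for all $i$, as schemes. For secant $L$, let $\mu_L$ be the dimension of the closure, in the Grassmannian, of the set of secant subspaces with the same dimension and weight as $L$. For all other $L$ put $\mu_L:=0$.

\begin{theorem}\label{thm fitting}
Let $d\ge0$. If $w_L+\mu_L\le dr+1$ for every linear subspace $L$ of dimension $r\ge1$, then $\Ii$ is $(d+1)$-regular.
\end{theorem}

We need the following form of the base point free pencil trick.

\begin{lemma}\label{pencil}
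Let $B$ be a line bundle on the normalisation of an integral curve $C\subset\PP^n$. Let $W\subseteq V$ have nonzero restriction to $C$, with base divisor $D$ on the normalisation. If $H^1(B(-1)(D))=0$, then $W\cdot H^0(B)=H^0(B(1)(-D))$.
\end{lemma}

\begin{proof}
Two general elements of $W$ generate $\Oo(1)(-D)$. They give an exact sequence $0\to B(-1)(D)\to B^{\oplus2}\to B(1)(-D)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fitting}]
On the normalisation of $C_i$, of genus $g_i$, choose a general line bundle $A_i$ of degree $g_i-1$. Then $H^0(A_i)=H^1(A_i)=0$ and $h^0(A_i(2))=2\deg C_i$. This is the usual construction of Ulrich sheaves on curves \cite{es}. Put
$$\Ff:=\Gg\oplus\bigoplus_i\nu_{i*}A_i(1)^{\oplus m_i},\qquad M:=H^0(\Ff),\qquad M':=H^0(\Ff(1)).$$
The sheaf $\Ff$ is $0$-regular, hence globally generated, and $\Fitt(\Ff)\subseteq\Ii$. Lemma \ref{pencil}, applied summand by summand, gives $VM=M'$ and
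\begin{equation}\label{mult}
W_LM=H^0(\Ii_L\Ff(1)),\qquad\dim M'/W_LM\le w_L
\end{equation}
for every linear subspace $L$.

Choose general $u_0,\dots,u_d\in M$ and let $U$ be their span. By \eqref{mult} for a line through $q$, each fibre $\Ff\otimes K(q)$ has dimension at most $d+1$. At a general point of $C_i$ the fibre has dimension $m_i$. A line through two points of $C_i$ has weight at least $2m_i$, so $m_i\le d$. It follows that the $u_j$ generate $\Ff$. Set
$$R:=\Big\{v\in V^{d+1}:\sum_jv_ju_j=0\Big\},\qquad\Cc:=\operatorname{coker}\big(R\otimes\Oo(-1)\to\Oo^{d+1}\big).$$
Then $\Cc$ surjects onto $\Ff$, so $\Fitt(\Cc)\subseteq\Ii$. Note that every linear form on $V^{d+1}$ which kills $R$ can be written as $v\mapsto z(\sum_j v_ju_j)$, for some linear form $z$ on $M'$.

\medskip
\quad Step (1): the set $\Supp\Cc\setminus\Supp\Ff$ is finite.

A nonzero linear form $z$ on $M'$ induces a nonzero map $\tilde z:M\to V^*$. Write its image as $\hat L$. Then $L$ is the smallest subspace such that $z$ kills $W_LM$, so $L$ is secant by \eqref{mult}. Hence the forms $z$ with $\dim L=r\ge1$ depend, up to a scalar, on at most $\max_L(w_L+\mu_L)-1\le dr$ parameters.

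Let $q\in\Supp\Cc\setminus\Supp\Ff$. A nonzero linear form on $\Cc\otimes K(q)$ gives $\xi\in K^{d+1}\setminus\{0\}$ and $z$ such that
$$\tilde z(u_j)=\xi_j\hat q\qquad(j=0,\dots,d).$$
In particular $q\in L$. We have $r\ge1$, because $W_qM=M'$. So $(z,q)$ depends, up to a scalar, on at most $dr+r$ parameters. The requirement $\tilde z(u_j)\in K\hat q$ for all $j$ imposes $(d+1)r$ independent conditions on $(u_j)$. Thus only finitely many $q$ occur.

\medskip
\quad Step (2): a surjectivity statement along the curves.

Fix $C=C_i$ and $m=m_i$. Before choosing the $u_j$, fix a smooth point $p\in C$ lying neither on the other curves nor on $\Supp\Gg$. For a nonzero linear form $\theta$ on $\Ff\otimes K(p)\cong K^m$, let $\Ff_\theta\subset\Ff$ be its kernel. Put $M_\theta:=H^0(\Ff_\theta)$ and $U_\theta:=U\cap M_\theta$. We claim that
\begin{equation}\label{theta}
W_pU_\theta=W_pM_\theta=H^0(\mm_p\Ff_\theta(1))\qquad\text{for all }\theta.
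\end{equation}

Up to the action of $\mathrm{GL}_m$, the sheaf $\Ff_\theta$ is obtained from $\Ff$ by replacing one copy of $A_i(1)$ by $A_i(1)(-p)$. If $p\in L$ and $C\not\subseteq L$, the divisor $D=\nu_i^{-1}(L)$ contains $p$, so $H^1(A_i(D-p))=0$. Lemma \ref{pencil} thus gives, for every $L\ni p$,
\begin{equation}\label{mult2}
W_LM_\theta=H^0(\Ii_L\Ff_\theta(1)),\qquad\dim W_pM_\theta/W_LM_\theta\le w_L-m.
\end{equation}
The inequality holds because each of the $m$ summands supported on $C$ contributes at most $w_L(C)-1$.

If \eqref{theta} fails, some nonzero linear form $z$ on $W_pM_\theta$ kills $W_pU_\theta$. Let $r\ge1$ be the rank of the induced map $\tilde z:M_\theta\to W_p^*$. The forms $w\in W_p$ with $z(wM_\theta)=0$ define a subspace $L\ni p$ of dimension $r$, which is secant by \eqref{mult2}. So the pairs $(\theta,z)$, with each entry taken up to a scalar, depend on at most
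$$(m-1)+\max_L(\mu_L+w_L-m)-1\le dr-1$$
parameters.

For a fixed pair, choose $\sigma\in M$ with $\theta(\sigma)=1$, and write $u_j=\xi_j\sigma+u_j'$ with $u_j'\in M_\theta$. Here $\xi\ne0$, since the $u_j$ generate $\Ff$. The form $z$ kills $W_pU_\theta$ exactly when $(\tilde z(u'_j))_j\in\xi\otimes\operatorname{im}\tilde z$. This has codimension $dr$, which proves \eqref{theta}.

\medskip
\quad Step (3): $\Fitt(\Cc)=\Ii$ at $p$.

By \eqref{theta} we have $W_pU=W_pM=H^0(\mm_p\Ff(1))$. A linear form $\xi$ on $\Cc\otimes K(p)$ gives $z$ with $z(vu_j)=\xi_jv(\hat p)$ for all $v\in V$. This $z$ kills $W_pU$, so it factors through the fibre of $\Ff(1)$ at $p$. Hence $\Cc\otimes K(p)\to\Ff\otimes K(p)$ is an isomorphism.

Since $\Ff_p\cong\Oo_{C,p}^m$, the module $\Cc_p$ has a presentation matrix with $m$ rows and entries in $\Ii_C$. Its linear part is a matrix of linear forms on the normal space of $C$ at $p$. We claim that this matrix has rank $m$ in every normal direction.

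Otherwise there are a point $q$ off the tangent line of $C$ at $p$ and a surjection $\Cc\to K[\epsilon]/(\epsilon^2)$ onto the structure sheaf of the tangent vector $\hat p+\epsilon\hat q$. The $j$-th generator maps to $\theta(u_j)+\epsilon\eta_j$, for some $\theta\ne0$ and $\eta_j\in K$. Taking the coefficient of $\epsilon$ in the relations, we obtain $z$ with
$$z(vu_j)=\eta_jv(\hat p)+\theta(u_j)v(\hat q).$$
Thus $z(wu)=\theta(u)w(\hat q)$ for $w\in W_p$ and $u\in U$. In particular $z$ kills $W_pU_\theta$. Take $w$ vanishing on the tangent line but not at $q$, and $u\in U$ with $\theta(u)\ne0$. Then $z(wu)\ne0$. But $wu$ is a section of $\mm_p^2\Ff(1)\subseteq\mm_p\Ff_\theta(1)$, which contradicts \eqref{theta}.

Apply Lemma \ref{EN}(2) to $\Oo(1)^m$ on the projectivised normal space. It shows that the maximal minors of the linear part span all forms of degree $m$. By Nakayama's lemma, $\Fitt(\Cc)_p=(\Ii_C^m)_p=\Ii_p$.

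\medskip
\quad Step (4): conclusion.

By Step (1), $\dim\Supp\Cc\le1$. Apply Lemma \ref{EN}(1) on $\PP^n$ with $\Ee=\Oo(1)^{d+1}$ and $\mathcal L=\Oo(-i)$. As $H^{i+j}(\Oo(-i-j))=0$, the sheaf $\Fitt(\Cc)$ is $(d+1)$-regular. By Steps (1) and (3), $\Ii/\Fitt(\Cc)$ has finite length. Hence $\Ii$ is $(d+1)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The linear case is Theorem \ref{thm linear}, so let $k=1$. Let $\Gg$ be the direct sum of the sheaves $\Oo_{X_i}^{\oplus m_i}$ over those $X_i$ that are points, and take the remaining $X_i$ as the curves. Then $w_L=w_L(Z)$, and $\Ii\subseteq\Ii_Z$ has finite colength. By Theorem \ref{thm fitting}, it suffices to show that $\mu_L\le r+1$.

A curve $C_i$ has the same span as the image of the divisor $(\deg C_i+1)x$, for any point $x$ of its normalisation. So a secant subspace of dimension $r$ is spanned by at most $r+1$ schemes, each of which is a point of $\Supp\Gg$ or the image of a divisor $ax$ with $a\le\deg C_i+1$. Each of these depends on at most one parameter, as required.

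Finally, the second inequality of the theorem holds because $k(r+1)\le2kr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Apply Theorem \ref{thm fitting} with no curves and with $\Gg=\bigoplus_i\Oo_{Y_i}^{\oplus m_i}$, so that $\Fitt(\Gg)=\Ii_Z$. A secant subspace is spanned by subschemes of the $Y_i$. A curvilinear scheme has only finitely many subschemes, so $\mu_L=0$ in case (1). In general, a secant subspace passes through one of the finitely many points of $\Supp\Gg$. Thus $\mu_L\le r(n-r)$, which gives (2). Part (3) is Example \ref{P4} below.
\end{proof}

\section{Sharpness of the bounds and a conjecture}\label{examples}

\subsection{Reaching Segre's bound}

Let $\Gamma$ be a smooth irreducible curve not contained in $Z$. Since $\Ii_Z(\reg(Z)+1)$ is globally generated, we have
\begin{equation}\label{lower}
\deg(Z\cap\Gamma)\le(\reg(Z)+1)\deg\Gamma.
\end{equation}

\begin{example}
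Let $Z=mX_1+mX_2$, where $X_1$ and $X_2$ are disjoint $k$-planes. For every $L$ we have $w_L(Z)\le m(r+1)\le(2m-1)r+1$. Equality holds for a line meeting both planes, so $\Seg(Z)=2m-1$. Applying \eqref{lower} to such a line gives $\reg(Z)\ge\Seg(Z)$.
\end{example}

\begin{example}
Let $\Gamma\subset\PP^n$ be a rational normal curve. Let the $X_i$ be the spans of pairwise disjoint sets of at most $n$ points of $\Gamma$, with arbitrary multiplicities. Then $\deg(Z\cap\Gamma)=\sum_im_i(\dim X_i+1)=w_{\PP^n}(Z)$. By \eqref{lower}, $\reg(Z)\ge T(Z,\PP^n)-1$. This accounts for the weight $\dim X+1$ of a linear subspace and, in the case of chords, for the factor $2$ in the weight of a curve.
\end{example}

\subsection{Exceeding Segre's bound}

For products with a non-curvilinear factor, a correction is necessary.

\begin{example}\label{P4}
Let $x_1,\dots,x_4$ be affine coordinates centred at $p\in\PP^4$, and put $\mm:=(x_1,\dots,x_4)$. Take $Y_1=p$ with $m_1=2$. Let $Y_2$ be defined by $(x_1^2,\dots,x_4^2)+\mm^3$, with $m_2=1$.

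On a subspace $L\ni p$ of dimension $r$, the four squares vanish simultaneously only at $p$. So they span a space of dimension at least $r$, and
$$w_L(Z)\le2+1+r+\binom r2.$$
For $r=1,2,3,4$ the right-hand side is $4,6,9,13$, which is at most $3r+1$. Thus $\Seg(Z)\le3$.

On the other hand, the ideal $\mm^2(x_1^2,\dots,x_4^2)+\mm^5$ of $Z$ is homogeneous in the $x_i$ and does not contain $x_1x_2x_3x_4$. So polynomials of degree at most $3$ do not surject onto $\Oo_Z$, and $\reg(Z)\ge4$.
\end{example}

The proof of Theorem \ref{products}(2) applies to the scheme defined by $\Fitt(\Gg)$, for any sheaf $\Gg$ of finite length, with weights $\operatorname{length}(\Gg\otimes\Oo_L)$. In this generality a correction linear in $n$ is unavoidable.

\begin{example}
Let $n\ge2$, and let $\psi$ be a general $a\times a$ matrix of linear forms in affine coordinates $x_1,\dots,x_n$. Put $\mm:=(x_1,\dots,x_n)$ and $\Gg:=\operatorname{coker}\psi\otimes\Oo/\mm^2$, and let $Z$ be defined by $\Fitt(\Gg)$.

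The corank of $\psi$ at any nonzero vector is at most $c:=\lfloor\sqrt{n-1}\rfloor$. So $w_L\le a+ar-(a-c)=ar+c$, and $\Seg(Z)\le a+c-1$.

We have $\Fitt(\Gg)=\sum_i\mm^{2i}I_{a-i}(\psi)$, where $I_t$ denotes the ideal of $t\times t$ minors. Its part of degree $a+j$ is contained in $I_{a-j}(\psi)$, and so has dimension at most
$$\binom aj^2\binom{2j+n-1}{n-1}.$$
For $j=\lfloor n/2\rfloor-1$ and $a\gg0$, this is smaller than the number $\binom{a+j+n-1}{n-1}$ of monomials of degree $a+j$. Hence $\reg(Z)\ge a+j$, and
$$\reg(Z)-\Seg(Z)\ge\lfloor n/2\rfloor-\lfloor\sqrt{n-1}\rfloor.$$
\end{example}

\subsection{A conjecture}

In our proofs every error term comes from subspaces $L$ of large weight that move in a family. The last two examples show that such families can raise the regularity. We know of no such example among fat linear subspaces or fat curves, and we leave the following open.

\begin{conjecture}
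Every scheme $Z$ as in Theorem \ref{main} satisfies $\reg(Z)\le\Seg(Z)$.
\end{conjecture}

\end{document}
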